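# When Is Caseworker-driven Search Efficient? Adoption Matching with Uncertain Match Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adoption agencies can investigate all interested families at once (*family-driven search*) or approach them one at a time (*caseworker-driven search*). Dierks et al. (2021) prove that a family-driven equilibrium never Pareto dominates a caseworker-driven one, provided that match values are known and all pairs share one success probability. We determine exactly how much uncertainty this theorem tolerates. Call a pair *decisive* if the expected excess of the child's value over its lowest suitable value is at most the child's investigation cost. If all pairs are decisive, caseworker-driven equilibria are undominated by the stationary equilibria, pure or mixed, of every protocol in which families take part voluntarily. This holds with heterogeneous parameters and with no restriction on the uncertainty in families' values. Every value distribution that violates the condition yields a counterexample, and family-driven search can then be better for every agent by an arbitrary factor. If caseworkers can commit to their search plans, an undominated equilibrium exists for all distributions. In the original model, we also find the best possible factor by which caseworker-driven search can benefit all agents.

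## 1. Introduction

A child who cannot leave foster care to live with relatives or foster parents needs someone to search for an adoptive family. Each candidate must be investigated, which is costly for both the caseworker and the family. Under family-driven search (FS), the agency announces the child and investigates the families that respond. Under caseworker-driven search (CS), the caseworker approaches families in sequence.

Dierks et al. (2021) compare the two approaches in a stationary search-and-matching game. Their main result, Theorem 1, says that an FS equilibrium (FSE) is never a Pareto improvement over a CS equilibrium (CSE), while in some instance every CSE is a Pareto improvement over every FSE. In their model, an investigation only reveals whether a pair is suitable, and the probability of this is the same for all pairs. Real investigations also reveal how good a match would be. Their Appendix B regards such uncertainty as intractable and suggests informally that it tends to favor CS. It also shows that heterogeneous probabilities can destroy pure FS equilibria.

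One would like the theorem to hold for arbitrary uncertainty and against any competing protocol. We show that this statement is false, and we identify the exact domain on which it is true.

We first introduce a model with random values on both sides and pair-specific costs and probabilities (Section 3), and describe its equilibria (Section 4). Our main result is Theorem 1 in Section 5.1. If

$$\Pr(\text{suitable})\times(\text{child's mean value}-\text{child's lowest value})\le\text{child's investigation cost}$$

for every pair, then no voluntary protocol Pareto improves on any CSE. The left side is zero in the original model. Conversely, for every distribution that violates the inequality, there is a market in which an FSE makes everyone strictly better off than the unique CSE.

Section 5.2 measures the differences. With uncertain values, the advantage of FS is unbounded, even when both equilibria are unique. In the original model, the advantage of CS has a sharp bound, which makes the second half of the theorem of Dierks et al. quantitative. Finally, Section 6 shows that commitment by caseworkers restores efficiency for all distributions.

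## 2. Related Literature

The closest work is Dierks et al. (2021), and we know of no later strengthening of their theorem. We use their market structure and tie-breaking rule. We also build on their observation that a child can gain from FS only if some family lowers its threshold. Our lattice argument follows theirs and that of Adachi (2003).

Optimal sequential search is due to Weitzman (1979), and Chade and Smith (2006) study simultaneous search. Our Lemma 2 is a special case of the cost amortization argument of Kleinberg et al. (2016). That paper and Bowers and Waggoner (2022) use descending prices to coordinate inspection in markets with transfers. We have no transfers, and the inspected party has its own cost and an endogenous outside option.

Bulow and Klemperer (2009) compare sequential and simultaneous entry into a sale. Li and Toda (2022) study a secretary problem in which applicants must be induced to bear interview costs. Aminian et al. (2025) solve sequential search under exogenous ex-ante constraints, whereas the constraints in our Section 6 are determined in equilibrium. The selection of an undominated equilibrium in that section follows the idea of Pareto-stable matching with indifferences (Erdil and Ergin 2017).

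## 3. Preliminaries

### 3.1. Model

There are $n$ child types $C$ and $m$ family types $F$, and $A=C\cup F$. In each time step, one uniformly drawn child is active, and each family $f$ is independently active with probability $\lambda_f\in(0,1]$. Matched agents are replaced by agents of the same type. Agent $i$ discounts the steps in which it is active by $\delta_i\in[0,1)$.

Investigating the pair $(c,f)$ costs the child $\kappa_{cf}\ge0$ and the family $\kappa_{fc}\ge0$. The pair is *suitable* with probability $p_{cf}\in(0,1)$. In that case the investigation also reveals the child's value $X_{cf}$ and the family's value $Y_{cf}$. The vector $(X_{cf},Y_{cf})$ has an arbitrary distribution with finite support in $[0,\bar v]^2$, and we draw it independently of suitability. Draws are independent across pairs and steps, and independent of activity. We write $\min X_{cf}$ for the lowest point of the support.

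The *baseline model* of Dierks et al. has known values $v_c(f)$ and $v_f(c)$, strict preferences, and common parameters $p,\lambda,\kappa_C,\kappa_F,\delta_C,\delta_F$. They also allow negative values, but such pairs never match and can be deleted.

**Definition 1.** The pair $(c,f)$ is *decisive* if $p_{cf}\,(\mathbb E X_{cf}-\min X_{cf})\le\kappa_{cf}$.

### 3.2. Utilities

A *plan* $\pi_c$ describes a step in which $c$ is active. It observes the active families, investigates some of them, and matches $c$ with at most one investigated suitable family. It may be randomized and may adapt to earlier findings. Any stationary behavior under any simultaneous, sequential or batched protocol induces an *outcome* $\pi=(\pi_c)_{c\in C}$.

Let $I_f$ and $M_f$ indicate that $f$ is investigated and matched. The decision to investigate $f$ is made before its draw is seen, so $I_f$ depends only on activity, randomization and the other families' draws. The *gains* relative to a continuation value $t$ are

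$$g_c(\pi_c,t)=\sum_f\mathbb E[M_f(X_{cf}-t)-\kappa_{cf}I_f],\qquad g_{fc}(\pi_c,t)=\mathbb E[M_f(Y_{cf}-t)-\kappa_{fc}I_f].$$

Put $G_c(\pi,t)=g_c(\pi_c,t)$ and $G_f(\pi,t)=\frac1{n\lambda_f}\sum_c g_{fc}(\pi_c,t)$. The utility $u_i(\pi)$ solves the balance equation

$$(1-\delta_i)u_i=G_i(\pi,\delta_iu_i).\tag{1}$$

If $\mu_i\le1$ is the probability that $i$ matches in an active step, then $u_i(\pi)=G_i(\pi,0)/(1-\delta_i+\delta_i\mu_i)\le\bar v$. The left side of (1) is strictly increasing in $u_i$ and the right side is nonincreasing. This gives the following comparison.

**Lemma 1.** *For any real $y_i$, the difference $u_i(\pi)-y_i$ has the sign of $G_i(\pi,\delta_iy_i)-(1-\delta_i)y_i$. If $y_i=u_i(\pi^*)$, this is the sign of $G_i(\pi,\delta_iy_i)-G_i(\pi^*,\delta_iy_i)$.*

We next define the outcomes against which CS is compared.

**Definition 2.** A plan $\pi_c$ is *acceptable at* $(y_f)_{f\in F}$ if, for every $f$, we have $g_{fc}(\pi_c,\delta_fy_f)\ge0$, and $f$ is almost surely matched only when $Y_{cf}\ge\delta_fy_f$. An outcome $\pi$ is *voluntary* if all its plans are acceptable at $(u_f(\pi))_{f\in F}$.

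Suppose a protocol lets a family opt out of a child type, and decline a match, without affecting its dealings with other children. Then all its stationary equilibria, pure or mixed, are voluntary. Otherwise, one of these two refusals would raise some family's utility by Lemma 1.

A plan that is acceptable at $z$ is also acceptable at $y$ if $y_f\le z_f$ for every family that it investigates with positive probability.

## 4. Equilibria

### 4.1. Threshold and Index Strategies

Given utilities $y$, write $t_i=\delta_iy_i$. Family $f$ is *willing* to adopt $c$ on the event $D_{cf}$ that the pair is suitable and $Y_{cf}\ge t_f$. Define

$$b_{cf}=p_{cf}\,\mathbb E(Y_{cf}-t_f)^+-\kappa_{fc},\qquad\sigma_{cf}=\inf\{s:\mathbb E[(X_{cf}-s)^+\mathbf 1_{D_{cf}}]\le\kappa_{cf}\}.$$

Here $b_{cf}$ is the family's gain from an investigation that it wins whenever it is willing. The number $\sigma_{cf}$ is Weitzman's *index*, which is $-\infty$ if $D_{cf}$ is null.

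We assume that two families never have the same nonnegative index for the same child. Each index takes finitely many values, so this is a genericity condition. In the baseline model a finite index equals $v_c(f)-\kappa_C/p$, and the condition follows from strict preferences.

As in Dierks et al., agents declare their interest before the search. An agent is interested in another exactly when mutual interest would not lower its utility.

**Family-driven search.** All active families with mutual interest are investigated. The child takes the best willing one, provided that its value is at least $t_c$. An FSE is a stationary Nash equilibrium of this game that obeys the tie-breaking rule.

**Caseworker-driven search.** The *index plan on* $K\subseteq F$ investigates the active families in $K$ with $\sigma_{cf}\ge t_c$, in decreasing order of index. It stops when some willing family's value is at least the next index, or when the list ends. The child then takes the best willing family found, provided that its value is at least $t_c$. This is optimal search with recall (Weitzman 1979).

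A CSE consists of utilities $y$ and sets $K_c$ of interested families such that:

- $y$ solves (1) for the index plans on the sets $K_c$;
- $f\in K_c$ exactly when $g_{fc}(\cdot,t_f)\ge0$ under the index plan on $K_c\cup\{f\}$.

In the baseline model, these definitions give the equilibrium outcomes of Dierks et al.

**Lemma 2.** *Fix thresholds, a set $K\subseteq F$, and a child $c$ whose pairs are decisive. Let $W$ be the random set of active, willing members of $K$. Every plan that matches $c$ only with members of $W$ satisfies*

$$g_c(\pi_c,t_c)\le\mathbb E\sum_{f\in W}M_f(\sigma_{cf}-t_c)\le\mathbb E\max\big(\{0\}\cup\{\sigma_{cf}-t_c:f\in W\}\big).\tag{2}$$

*The index plan on $K$ matches the first willing family it investigates, and attains equality throughout.*

All remaining proofs are in the e-Companion. For a decisive child, an interested family with $\sigma_{cf}\ge t_c$ thus gains $b_{cf}$ per investigation. It is investigated with positive probability, since all success probabilities are below one. Hence **in a CSE, a decisive child uses the index plan on $\{f:b_{cf}\ge0\}$.**

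### 4.2. Equilibrium Existence and Lattice Structure

Write $y\le_Cy'$ if $y_c\le y'_c$ for all children and $y_f\ge y'_f$ for all families.

**Proposition 1.** *Suppose every pair is decisive and also satisfies $p_{cf}(\mathbb EY_{cf}-\min Y_{cf})\le\kappa_{fc}$. Then the CSE utility vectors form a nonempty complete lattice under $\le_C$.*

This covers known values with arbitrary $p_{cf}$ and $\lambda_f$, where FS may have no pure equilibrium. Proposition 2 below gives existence in mixed strategies without any condition on the families' values.

## 5. Comparison of Family-driven Search and Caseworker-driven Search

### 5.1. Pareto Comparison

The key step concerns a single child.

**Lemma 3.** *Let $\pi^*$ be a CSE outcome with utilities $y$, and let $c$ be a child whose pairs are decisive. If $\pi_c$ is acceptable at $y$, then $g_c(\pi_c,t_c)\le g_c(\pi_c^*,t_c)$. If equality holds, then $g_{fc}(\pi_c,t_f)\le g_{fc}(\pi_c^*,t_f)$ for every family $f$.*

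In words, the equilibrium plan is the child's best acceptable plan, and among the child's best plans it is best for all families at once. This leads to our main result.

**Theorem 1.**

*(a) If every pair is decisive, no voluntary outcome is a Pareto improvement over any CSE. More precisely, in any move from a CSE to a voluntary outcome:*

- *if a child strictly gains, then some family that it investigates in the new outcome strictly loses;*
- *if a family strictly gains, then some child investigates it in the new outcome, and that child or one of the families it investigates strictly loses.*

*(b) The condition cannot be weakened. Take any $p\in(0,1)$, $\kappa_C\ge0$ and finitely supported $X\ge0$ with $p(\mathbb EX-\min X)>\kappa_C$, and any $\lambda\in(0,1]$ and $\kappa_F>0$. There is an instance with two children, two families and these common parameters in which an FSE makes every agent strictly better off than the unique CSE. Each child's value for one family is distributed as $X$, and all other values are known.*

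The proof can be found in Appendix D. Part (a) contains the first half of Theorem 1 of Dierks et al., because baseline pairs are decisive and FSEs are voluntary.

Part (b) rests on a hold-up. After a suitable but disappointing result, the caseworker keeps searching. The first family then risks paying for an investigation and being displaced, so it may stay away, even though the child prefers it to its rival. In FS, the rival would have to pay without seeing the first result, and it is the rival that stays away.

A weak form of part (a) needs neither tie-breaking nor distinct indices. In a *mixed CSE*, a family is interested if $b_{cf}>0$ and uninterested if $b_{cf}<0$. In a suitable pair, it is willing if $Y_{cf}>t_f$ and unwilling if $Y_{cf}<t_f$. At equality it may randomize, independently in each step. The caseworker randomizes over gain-maximizing ordered lists of families and matches the first willing family investigated.

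**Proposition 2.** *Suppose every pair is decisive and all $\delta_f>0$. A mixed CSE exists, and in it no caseworker can gain by switching to any other plan available to her. No voluntary outcome makes every family and some child strictly better off than any given mixed CSE.*

### 5.2. How Much One Approach Can Dominate the Other

Outside the decisive domain, Theorem 1(a) does not hold even approximately, and equilibrium selection does not help.

**Proposition 3.** *For every $r$ there is an instance with three children, three families, common parameters and one uncertain value per child, whose unique CSE and unique FSE have utilities $y$ and $z$ with $z_i>ry_i$ and $y_i>0$ for all $i\in A$.*

In the opposite direction, Dierks et al. give a baseline instance in which CS dominates FS. We determine how large that dominance can be. For $m\ge2$, put

$$q=\lambda p,\qquad Q=1-(1-q)^m,\qquad R=\frac Qq\cdot\frac{1-\delta_C+\delta_Cq}{1-\delta_C+\delta_CQ}.$$

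**Theorem 2.** *Consider the baseline model.*

*(a) Let $y$ and $z$ be the utilities in a CSE and an FSE. If $z_f\le y_f$ for all families, then $y_c\le Rz_c$ for all children.*

*(b) For all $m\ge2$, $\lambda$, $p$, $\delta_C$ and $r\in[1,R)$, there is an instance with these parameters whose unique CSE and unique FSE satisfy $y_i>rz_i$ for all $i\in A$.*

Thus CS can multiply everyone's utility by more than $r\ge1$ if and only if $r<R$. We have $1<R<1/(\lambda p)$. Intuitively, FS still gives the child access to its best CS partner or a better one, so CS can add only the chance of a fallback within the same step.

## 6. Effects of Commitment

Suppose now that a caseworker can post a binding plan before families decide whether to take part. She can count on their consent to any plan that would remain acceptable if they were all slightly more demanding. The utility that she can secure for the child is

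$$B_c(y)=\sup\{u_c(\pi_c):\pi_c\text{ is acceptable at some }y'\text{ with }y'_f>y_f\text{ for all }f\}.$$

A *posted-plan equilibrium* (PE) is a voluntary outcome whose utilities $y$ satisfy $y_c\ge B_c(y)$ for every child. In the decisive domain, every CSE is a PE by Lemmas 1 and 3.

**Theorem 3.** *Consider any instance, decisive or not. The draws within a step may even be correlated.*

*(a) No voluntary outcome makes every family and some child strictly better off than a PE.*

*(b) There exists a PE over which no voluntary outcome is a Pareto improvement.*

The reversals in Section 5 therefore come from the caseworker's inability to promise when she will stop searching.

## 7. Conclusion

The Pareto guarantee for caseworker-driven search extends to heterogeneous markets and to every voluntary rival protocol, as long as investigations are decisive. No weaker condition on a pair's value distribution and cost suffices. When investigations reveal more, family-driven search can be far better for everyone, and binding search plans restore an efficient equilibrium.

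Our results retain stationarity, instant replacement of matched agents, and interest that is declared before the search. The counterexamples use zero discount factors and describe worst cases, so they do not say which approach does better in a typical agency. Endogenous populations, and families that observe the progress of a search, are natural next steps.

## References

Adachi H (2003) A search model of two-sided matching under nontransferable utility. *J. Econom. Theory* 113(2):182–198.

Aminian MR, Manshadi V, Niazadeh R (2025) Markovian search with ex-ante constraints: Theory and applications to socially aware algorithmic hiring. arXiv:2501.13346.

Bowers R, Waggoner B (2022) High welfare matching markets via descending price. arXiv:2203.02023.

Bulow J, Klemperer P (2009) Why do sellers (usually) prefer auctions? *Amer. Econom. Rev.* 99(4):1544–1575.

Chade H, Smith L (2006) Simultaneous search. *Econometrica* 74(5):1293–1307.

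Dierks L, Olberg N, Seuken S, Slaugh VW, Ünver MU (2021) Search and matching for adoption from foster care. arXiv:2103.10145. Numbering follows the 2026 revision.

Erdil A, Ergin H (2017) Two-sided matching with indifferences. *J. Econom. Theory* 171:268–292.

Kakutani S (1941) A generalization of Brouwer's fixed point theorem. *Duke Math. J.* 8(3):457–459.

Kleinberg R, Waggoner B, Weyl EG (2016) Descending price optimally coordinates search. arXiv:1603.07682.

Li L, Toda AA (2022) Incentivizing hidden types in secretary problem. arXiv:2208.05897.

Tarski A (1955) A lattice-theoretical fixpoint theorem and its applications. *Pacific J. Math.* 5(2):285–309.

Weitzman ML (1979) Optimal search for the best alternative. *Econometrica* 47(3):641–654.

## e-Companion

When the child is fixed, we drop $c$ from $X,Y,D,\sigma,b$ and $p$.

### A. Proof of Lemma 2

Decisiveness gives $\mathbb E[(X_f-\min X_f)\mathbf 1_{D_f}]\le\kappa_{cf}$, so $\sigma_f\le\min X_f$.

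If $D_f$ is null, then $f$ is never matched and contributes at most zero to $g_c$. Otherwise, continuity in the definition of the index gives $\kappa_{cf}=\mathbb E[(X_f-\sigma_f)\mathbf 1_{D_f}]$. The indicator $I_f$ is independent of $f$'s draw, and $M_f\le I_f\mathbf 1_{D_f}$. Hence

$$\kappa_{cf}\,\mathbb EI_f=\mathbb E[I_f\mathbf 1_{D_f}(X_f-\sigma_f)]\ge\mathbb E[M_f(X_f-\sigma_f)].$$

Substituting into $g_c$ gives the first inequality in (2). The second holds because at most one family is matched.

Under the index plan, a willing investigated family has $X_f\ge\sigma_f$. This is at least $t_c$ and at least every later index, so the family is matched at once. Thus $M_f=I_f\mathbf 1_{D_f}$, and the plan matches the member of $W$ with the highest index whenever that index is at least $t_c$. Both inequalities are then equalities. ∎

### B. Proof of Proposition 1

Put $a_{cf}=\mathbb EX_{cf}-\kappa_{cf}/p_{cf}$ and $w_{cf}=\mathbb EY_{cf}-\kappa_{fc}/p_{cf}$. By hypothesis, $a_{cf}\le\min X_{cf}$ and $w_{cf}\le\min Y_{cf}$.

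If $t_f\le\min Y_{cf}$, then $f$ is willing whenever the pair is suitable, $\sigma_{cf}=a_{cf}$, and $b_{cf}=p_{cf}(w_{cf}-t_f)$. If $t_f>\min Y_{cf}$, there are two cases. Either $Y_{cf}$ is constant and $\sigma_{cf}=-\infty$, or $b_{cf}<p_{cf}(\mathbb EY_{cf}-\min Y_{cf})-\kappa_{fc}\le0$. So the child's list consists exactly of the families with $a_{cf}\ge t_c$ and $w_{cf}\ge t_f$.

Equilibrium utilities are nonnegative by Lemma 1. The CSE utility vectors are therefore the fixed points in $[0,\bar v]^A$ of the map

$$T_c(y)=\mathbb E\max\big(\{\delta_cy_c\}\cup\{a_{cf}:f\text{ active and suitable},\ w_{cf}\ge\delta_fy_f\}\big),$$

$$T_f(y)=\delta_fy_f+\frac1n\sum_{c:\,a_{cf}\ge\delta_cy_c}\beta_{cf}(y)\,p_{cf}\,(w_{cf}-\delta_fy_f)^+.$$

Here $\beta_{cf}(y)$ is the product of $1-\lambda_hp_{ch}$ over the families $h$ with $a_{ch}>a_{cf}$ and $w_{ch}\ge\delta_hy_h$.

The value $T_f(y)$ is a convex combination of $\delta_fy_f$ and the numbers $\max\{\delta_fy_f,w_{cf}\}$, with weights that do not depend on $y_f$. So $T$ maps $[0,\bar v]^A$ into itself, and $T_f$ is nondecreasing in $y_f$. Also, $T_f$ is nondecreasing in the other families' utilities and nonincreasing in the children's. Finally, $T_c$ is nondecreasing in $y_c$ and nonincreasing in the families' utilities. Thus $T$ is $\le_C$-monotone, and the theorem of Tarski (1955) applies. ∎

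### C. Proof of Lemma 3

If $\pi_c$ investigates $f$ with positive probability, acceptability and independence give

$$0\le g_{fc}(\pi_c,t_f)\le b_f\,\mathbb EI_f.$$

So $b_f\ge0$. Acceptability also ensures that only willing families are matched. Lemma 2 with $K=\{f:b_f\ge0\}$ now proves the first claim.

Suppose equality holds. Then the second inequality in (2) is an equality almost surely. A matched family therefore has the highest index in $W$, and this index is at least $t_c$.

Let $J_f$ indicate that $\pi_c^*$ investigates $f$, using the same activity and draws for both plans. Since nonnegative indices are distinct, $M_f\le I_fJ_f\mathbf 1_{D_f}$. The product $I_fJ_f$ is independent of $f$'s draw, and $J_f=0$ if $b_f<0$. Hence

$$g_{fc}(\pi_c,t_f)\le\mathbb E\big[I_fJ_f\big(\mathbf 1_{D_f}(Y_f-t_f)-\kappa_{fc}\big)\big]=b_f\,\mathbb E[I_fJ_f]\le b_f\,\mathbb EJ_f=g_{fc}(\pi_c^*,t_f).\qquad∎$$

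### D. Proof of Theorem 1

**(a)** Let $\pi^*$ be the CSE outcome, with utilities $y$. Let $\pi$ be voluntary, with utilities $z$.

Suppose $z_f\ge y_f$ for all families that $\pi_c$ investigates. Then $\pi_c$ is acceptable at $y$, so $z_c\le y_c$ by Lemmas 1 and 3. This proves the statement about children.

Now let $z_f>y_f$. By Lemma 1, some child $c$ has

$$g_{fc}(\pi_c,t_f)>g_{fc}(\pi^*_c,t_f)\ge0.$$

In particular, $\pi_c$ investigates $f$. Suppose that neither $c$ nor any family it investigates loses. Then $\pi_c$ is acceptable at $y$, and $g_c(\pi_c,t_c)\ge g_c(\pi_c^*,t_c)$ by Lemma 1. This contradicts the equality case of Lemma 3.

**(b)** Set all discount factors to zero. Put $q=\lambda p$ and $a=\mathbb EX-\kappa_C/p$, so that $a>\min X$. Choose $\tau\in(\min X,a)$ such that neither $\tau$ nor $v=\tau+\kappa_C/p$ is an atom of $X$. Since $\tau>\min X$ and $v<\mathbb EX$, both

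$$\theta=1-q\Pr(X<\tau)\qquad\text{and}\qquad\theta'=1-q\Pr(X>v)$$

are less than one. Choose $0<\eta'<\eta$ with $(1+\eta)\theta<1$ and $(1+\eta')\theta'<1$.

For $j=1,2$, child $c_j$ has value $X$ for $f_j$ and value $v$ for the other family, which we call the *rival* at $c_j$. Family $f_j$ values $c_j$ at $(1+\eta)\kappa_F/p$ and the other child at $(1+\eta')\kappa_F/p$. The rival's index is $\tau$. The index of $f_j$ is at least $a>\tau$, because $p\,\mathbb E(X-s)^+>\kappa_C$ for $s<a$.

*CS.* The rival is last on the list and is investigated only if the child holds no value of at least $\tau$. It then wins whenever it is suitable, gaining $\eta'\kappa_F>0$ per investigation. So it is interested in every CSE.

If $f_j$ were interested, it would be investigated first. It would be displaced exactly when $X<\tau$ and the rival is active and suitable. Its gain per investigation would be $((1+\eta)\theta-1)\kappa_F<0$. Hence the CSE is unique, each child searches only its rival, and

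$$y_c=q\tau,\qquad y_f=\eta'\kappa_F/2.$$

*FS.* Let $c_j$ and $f_j$ be mutually interested, and let each family be uninterested in the other child. Each child's interest in its rival is set by the tie-breaking rule and affects no payoff. Both members of the pair $(c_j,f_j)$ gain strictly from their mutual interest. With mutual interest, the rival would win with probability $p\theta'$ and gain $((1+\eta')\theta'-1)\kappa_F<0$ per investigation. So this profile is an FSE, and

$$z_c=qa>y_c,\qquad z_f=\eta\kappa_F/2>y_f.\qquad∎$$

### E. Proof of Proposition 2

A strategy profile consists of the families' probabilities of interest and willingness and the caseworkers' lotteries over lists. Profiles form a compact convex set, on which utilities and hence thresholds are continuous. Map each profile to the set of profiles that satisfy the conditions of a mixed CSE against its thresholds and its families' probabilities. This correspondence has nonempty convex values and a closed graph. It has a fixed point by Kakutani (1941).

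Fix any mixed CSE, with utilities $y$. Treat uninterested families as inactive, and include each family's willingness lottery in its draw and in $D_f$. The proof of Lemma 2 applies unchanged, with ties between indices broken arbitrarily. So some list attains the bound (2), and a best list is optimal among all plans that match only interested, willing families.

Let $\pi$ be voluntary, with utilities $z$ and $z_f>y_f$ for all $f$. If $\pi_c$ matches $f$, then $Y_f\ge\delta_fz_f>t_f$, so $f$ is also willing in the mixed CSE. If this happens with positive probability, then

$$b_f>p_f\,\mathbb E(Y_f-\delta_fz_f)^+-\kappa_{fc}\ge0,$$

where the last inequality follows as in Appendix C. So $f$ is surely interested. Thus (2) bounds the gain of $\pi_c$ by the equilibrium gain, and $z_c\le y_c$ by Lemma 1. ∎

### F. Proof of Proposition 3

Let $p=1/2$ and $\lambda=1$. Set all costs to one and all discount factors to zero. Fix $0<\epsilon\le1/10$. With subscripts modulo 3, child $c_j$ faces the following families.

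| Family | Child's value | Family's value | Index |
|---|---|---|---|
| $f_j$ | $\epsilon^{-2}$ with probability $\epsilon$, otherwise $1$ | $6$ | $\epsilon^{-2}-2/\epsilon\ge80$ |
| $f_{j+1}$ | $20$ | $2+4\epsilon$ | $18$ |
| $f_{j+2}$ | $10$ | $2+2\epsilon$ | $8$ |

*CS.* Families $f_{j+1}$ and $f_{j+2}$ win whenever they are investigated and suitable. They gain $2\epsilon$ and $\epsilon$ per investigation, so both are interested. Family $f_j$ would then win with probability $\frac12\big(\epsilon+\frac{1-\epsilon}4\big)=\frac{1+3\epsilon}8$. This is less than $1/6$, so it is not interested. The CSE is unique, with

$$y_c=9+\tfrac12\cdot4=11,\qquad y_f=\tfrac13\big(2\epsilon+\tfrac\epsilon2\big)=\tfrac56\epsilon.$$

*FS.* Adding $f_j$, $f_{j+1}$ or $f_{j+2}$ to any set of the other families raises the child's expected match value by at least

$$\tfrac\epsilon2(\epsilon^{-2}-20),\qquad\tfrac12\big(1-\tfrac\epsilon2\big)\cdot10,\qquad\tfrac14\big(1-\tfrac\epsilon2\big)\cdot9,$$

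respectively. Each amount exceeds the cost of one, so the child is interested in all three. The families' decisions follow in turn.

1. Family $f_{j+1}$ wins with probability at least $\frac12(1-\frac\epsilon2)$. It gains at least $\frac32\epsilon-\epsilon^2>0$ and is interested.
2. Family $f_{j+2}$ then wins with probability at most $1/4$. Since $(2+2\epsilon)/4<1$, it is not interested.
3. Family $f_j$ then wins with probability $(1+\epsilon)/4$. It gains more than $1/2$ and is interested.

So the FSE is unique, and $z_f>1/6$. The child does at least as well as with $f_j$ alone, which gives $z_c\ge1/(2\epsilon)-1$. All ratios $z_i/y_i$ tend to infinity as $\epsilon\to0$. ∎

### G. Proof of Theorem 2

We use Propositions 2 and 3 of Dierks et al. for the baseline model. They state that an FSE exists and that, in an FSE with utilities $z$,

- $f$ is interested in $c$ exactly when $\beta_{cf}\,p\,(v_f(c)-\delta_Fz_f)\ge\kappa_F$;
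- $c$ is interested in $f$ exactly when $\beta_{cf}\,p\,(v_c(f)-\delta_Cz_c)\ge\kappa_C$.

Here $\beta_{cf}=(1-q)^k$, where $k$ counts the families that have mutual interest with $c$ and that $c$ prefers to $f$. Write $\delta=\delta_C$.

**(a)** If $c$ investigates nobody in the CSE, then $y_c=0\le Rz_c$. Otherwise, let $f^*$ be first on its list and put $a=v_c(f^*)-\kappa_C/p\ge\delta y_c$. Lemma 2 gives $(1-\delta)y_c\le Q(a-\delta y_c)$, that is,

$$y_c\le\frac{Qa}{1-\delta+\delta Q}.$$

In the FSE, some family that $c$ likes at least as much as $f^*$ is interested in $c$. Indeed, if no better family has mutual interest with $c$, then $\beta_{cf^*}=1$, and

$$p\,(v_{f^*}(c)-\delta_Fz_{f^*})\ge p\,(v_{f^*}(c)-\delta_Fy_{f^*})\ge\kappa_F.$$

The child could deviate to being interested in that family alone. By (1), this gives $z_c\ge qa/(1-\delta+\delta q)$. Hence $y_c\le Rz_c$.

**(b)** Take two children, $\kappa_C=\kappa_F=1$, $\delta_F=0$ and a small $\eta\in(0,1-\delta)$. For each child, choose distinct values $v_c(f)=1/p+\lambda\alpha_{cf}$ with $\alpha_{cf}\in[1-\eta,1]$, such that $\alpha_{c_jf_j}=1$ for $j=1,2$. Let $v_{f_j}(c_j)=(1+\eta)/p$ for $j=1,2$. All other family values are $2/p$ for $c_1$ and $3/p$ for $c_2$. The indices are $\lambda\alpha_{cf}\le\lambda$, so by Lemmas 1 and 2 no plan gives a child more than $\lambda$.

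*CS.* All families are interested in both children. Every index is at least $(1-\eta)\lambda>\delta\lambda\ge\delta y_c$, so each child lists all families. The CSE is unique. Each family gains at least one per investigation from some child, so

$$y_c\ge\frac{(1-\eta)Q\lambda}{1-\delta+\delta Q},\qquad y_f\ge\tfrac12(1-q)^{m-1}.$$

*FS.* Child $c_j$ and its favorite $f_j$ are mutually interested, since $\beta_{c_jf_j}=1$ and $z_c\le\lambda$. For every other family $f$,

$$\beta_{c_jf}\,p\,v_{c_j}(f)\le(1-q)(1+q)<1,$$

so the child is not interested in $f$. The FSE is unique, with

$$z_c=\frac{q\lambda}{1-\delta+\delta q},\qquad z_f\le\eta/2.$$

Thus $y_c\ge(1-\eta)Rz_c$. For sufficiently small $\eta$, we obtain $y_i>rz_i$ for all agents. ∎

### H. Proof of Theorem 3

**(a)** Let $y$ be the utilities of a PE. Let $\pi$ be voluntary, with utilities $z$ and $z_f>y_f$ for all $f$. Then $\pi_c$ is among the plans that define $B_c(y)$, so $z_c\le B_c(y)\le y_c$.

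**(b)** Supports are finite, so there are finitely many deterministic plans. The plans of each child form a simplex of lotteries over them. We use three facts, none of which requires independence.

1. Utilities are continuous. Each $u_c$ is an affine function divided by a positive affine function, so its upper level sets are convex.
2. The plans acceptable at $y$ form a convex set that contains the plan that investigates nobody. Acceptability is also closed in $(\pi_c,y)$. This is clear for the gain constraint. If a limit plan matches $f$ with positive probability at a value below $\delta_fy_f$, then so do all nearby plans at all nearby $y$.
3. The function $B_c$ is nonincreasing in the families' utilities. It is lower semicontinuous, because a plan counted in $B_c(y)$ is also counted at all nearby points.

For an outcome $\pi$ and $y\in[0,\bar v]^F$, let $\Gamma(\pi,y)$ consist of the pairs $(\pi',y')$ such that $y'_f=\max\{u_f(\pi),0\}$ for all $f$, and each $\pi'_c$ is acceptable at $y$ with $u_c(\pi_c')\ge B_c(y)$.

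This set is nonempty: a best plan among those acceptable at $y$ exists, and every plan counted in $B_c(y)$ is acceptable at $y$. By the three facts, $\Gamma$ has convex values and a closed graph. Kakutani's theorem gives a fixed point $(\pi,y)$.

If $u_f(\pi)<0$, then $y_f=0$, and acceptability gives $G_f(\pi,0)\ge0$. This contradicts Lemma 1. So $y_f=u_f(\pi)$ for all $f$, and $\pi$ is a PE.

The voluntary outcomes that give every agent at least as much as $\pi$ form a nonempty compact set. Let $\hat\pi$ maximize the sum of utilities on this set, and let $z$ be its utility vector. No voluntary outcome is a Pareto improvement over $\hat\pi$. Moreover,

$$z_c\ge u_c(\pi)\ge B_c(y)\ge B_c(z)$$

for every child, so $\hat\pi$ is a PE. ∎
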